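\documentclass{amsart}

\usepackage{amssymb,amsmath,geometry,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\BI}{\mathbf{B}^{\text{It\=o}}}
\newcommand{\BS}{\mathbf{B}^{\text{Strat}}}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[The Lyapunov spectrum of linear SDDE: a short proof]{Linear singular
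stochastic delay equations and the Multiplicative Ergodic Theorem on fields
of Banach spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ghani Varzaneh, Riedel and Scheutzow proved that linear singular stochastic
delay differential equations generate compact cocycles on a measurable field
of Banach spaces and possess a Lyapunov spectrum. We give a short,
self-contained proof under weaker assumptions. It includes a new proof of the
underlying Multiplicative Ergodic Theorem, in which the whole Oseledets
filtration is obtained from one randomly chosen flag by back substitution.
\end{abstract}

\maketitle

\section*{Introduction}

A linear stochastic delay differential equation (SDDE) with a single delay
$r>0$ in the noise term has the form
\begin{align}\label{eqn:intro}
 dy_t=\sigma(y_t,y_{t-r})\,dB_t ,
\end{align}
where $\sigma$ is linear and $B$ is a Brownian motion. Its state at time $t$
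is the segment of $y$ on $[t-r,t]$, and one would like to know at which
exponential rates this segment can grow. For a linear random dynamical system
(RDS), cf.\ \cite{Arn98}, such questions are answered by the Multiplicative
Ergodic Theorem (MET). Equation \eqref{eqn:intro}, however, is
\emph{singular}: in general its solutions have no version which depends
continuously on a continuous initial segment \cite{Moh86}. Ghani Varzaneh,
Riedel and Scheutzow \cite{GRS22} overcame this by letting the state space
depend on the noise. Building on \cite{Gub04,NNT08}, they obtained the
following result, whose precise form is Theorem \ref{thm:main} together with
Corollary \ref{cor:main} below.

\begin{theorem*}
Equation \eqref{eqn:intro} generates a compact linear cocycle on the
measurable field of Banach spaces formed by the paths controlled by
$B(\omega)$. This cocycle has a deterministic Lyapunov spectrum and an
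Oseledets filtration. The same holds if $B$ is replaced by an ergodic delayed
rough path cocycle satisfying a moment condition.
\end{theorem*}

The purpose of this article is to prove the theorem in a simpler way. Its
hardest ingredient is the MET, which goes back to \cite{Ose68,Rag79} for
matrices and to \cite{Rue82,Man83} in infinite dimensions. The proof in
\cite{GRS22} follows Gonz\'alez-Tokman and Quas \cite{GTQ15} and Blumenthal
\cite{Blu16}. It constructs the first slow subspace as a limit in a
Grassmannian, restricts the cocycle to it and starts again. To start again,
one needs a measurability result for the restriction, subexponential bounds
for certain projections, and the volume growth rates of the restricted
cocycle. The simplified proof of Lee \cite{Lee21} works with fast subspaces
and gives a splitting. It also takes limits in a Grassmannian and removes one
exponent at a time. Closest to our treatment is the recent work of Zaidan
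\cite{Zai26}, who obtains the entire filtration from a deterministic theorem on
sequences of operators. Up to the normalization of volumes, that theorem
contains the statement of our Proposition \ref{prop:pathwise}. It is proved,
with effective bounds, through convergence and gap estimates for approximate
slow subspaces.

The idea here is to approximate no subspaces at all. Let $T^n$ be the cocycle
along one trajectory. By Kingman's theorem, the largest $k$-dimensional volume
produced by $T^n$ grows at some rate $\lambda_1+\dots+\lambda_k$. The vectors
which produce this volume depend on $n$, but a random superposition of good
vectors is good for all $n$ simultaneously, up to a polynomial factor. This
gives \emph{fixed} vectors $e_1,e_2,\dots$ such that, modulo
$e_1,\dots,e_{k-1}$, the vector $e_k$ grows at the exact rate $\lambda_k$ and
no vector grows faster. The system is now triangular. If
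$\lambda_m>\lambda_{m+1}$, we can make any vector grow at a rate of at most
$\lambda_{m+1}$ by subtracting multiples of $e_m,e_{m-1},\dots,e_1$ in turn,
and each coefficient is the limit of a Cauchy sequence of real numbers. No
metric on subspaces, angle estimate, dual cocycle or restricted cocycle is
needed.

Both halves of this argument have a history. Back substitution is the device
of Lyapunov and Perron for triangular systems, cf.\ \cite{BP02}, and a
reduction to triangular form underlies \cite{Ose68}. Random initial vectors
are used to compute Lyapunov exponents and vectors once the MET is known
\cite{BGGS80,Noe19}. Lemma \ref{lem:generic} is a weak form of a result on
large orbits from operator theory \cite{MV09}. What is new, to our knowledge,
is that these elementary facts together prove the MET on Banach spaces.

The other parts of the proof become shorter as well. A single Neumann series
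gives existence, uniqueness, measurability and the norm bound for the
solution, so the nonlinear theory is not used. A partition of unity replaces
the approximation theorem \cite[Theorem 3.10]{GRS22}, and the Brownian cocycle
is constructed without a Wong--Zakai approximation. As by-products, the moment
assumption is weakened and a restriction on the H\"older exponents disappears.
Apart from textbook analysis and probability, we use only the sewing lemma,
Kolmogorov's criterion and Kingman's theorem, which are stated below.

The article is organized as follows. Section \ref{sec:rough} solves linear
rough delay equations, and Section \ref{sec:BM} treats Brownian motion as a
driver. The field of Banach spaces and the cocycle are constructed in Section
\ref{sec:RDS}. Section \ref{sec:MET}, which relies only on Definition
\ref{def:field}, contains the proof of the MET. The main result is assembled
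in Section \ref{sec:spectrum}.

\subsection*{Preliminaries and notation}

\begin{itemize}
\item $U$ and $W$ are finite-dimensional real normed spaces. We fix $r>0$ and
exponents
\begin{align*}
 0<\alpha<\beta<\gamma\le 1/2\qquad\text{with}\qquad 2\alpha+\gamma>1 .
\end{align*}
This covers the range $\alpha>1/3$ used in \cite{GRS22}. Note that
$2\alpha>\gamma$.

\item For a path $m$ on an interval $I$, we write $m_{s,t}=m_t-m_s$ and
$\|m\|_{\infty;I}=\sup_I|m|$. For paths and for functions of two variables,
$\|m\|_{\eta;I}$ is the supremum of $|m_{s,t}|/(t-s)^\eta$ over $s<t$ in $I$.

\item A \emph{delayed $\gamma$-rough path} $\bX=(X,\XX^0,\XX^r)$ consists of
continuous maps $X\colon\R\to U$ and $\XX^\rho\colon\R^2\to U\otimes U$,
$\rho\in\{0,r\}$, such that $\|X\|_{\gamma;I}$ and $\|\XX^\rho\|_{2\gamma;I}$
are finite for compact $I$ and
\begin{align}\label{eqn:chen}
 \XX^\rho_{s,t}=\XX^\rho_{s,u}+\XX^\rho_{u,t}+X_{s-\rho,u-\rho}\otimes X_{u,t}
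 \qquad\text{for all } s,u,t .
\end{align}
The values for $s>t$ are thus determined by those for $s<t$. In \cite{GRS22},
the two areas are denoted by $\XX$ and $\XX(-r)$.

\item For $I=[a,b]$ and $\eta\le\gamma$, the Banach space $\D^\eta_X(I,W)$ of
\emph{controlled paths} consists of the pairs
$(m,m')\colon I\to W\times L(U,W)$ for which
\begin{align*}
 \|m\|_{\D^\eta}:=|m_a|+|m'_a|+\|m'\|_{\eta;I}+\|m^\#\|_{2\eta;I}<\infty,
 \qquad m^\#_{s,t}:=m_{s,t}-m'_sX_{s,t}.
\end{align*}
We often write $m$ for the pair. The closure of $\D^\beta_X(I,W)$ in
$\D^\alpha_X(I,W)$ is denoted by $\D^{\alpha,\beta}_X(I,W)$. Since
\begin{align}\label{eqn:reverse}
 m^\#_{t,s}=m'_{s,t}X_{s,t}-m^\#_{s,t},
\end{align}
admitting $s>t$ in the seminorms changes the norm by a factor of at most
$1+\|X\|_{\eta;I}$. The bound \eqref{eqn:bound} below absorbs such a factor,
so Theorem \ref{thm:main} holds with either convention.

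\item A \emph{metric dynamical system} is a probability space with a jointly
measurable group $(\theta_t)$ of measure preserving maps, indexed by $\R$ or
$\Z$. In the second case we write $\theta=\theta_1$. The system is
\emph{ergodic} if every event which is invariant under the whole group has
probability $0$ or $1$.
\end{itemize}

We quote the following three results.

\begin{itemize}
\item \emph{Sewing lemma} \cite[Lemma 4.2]{FH14}. Let $\Xi$ be continuous with
$|\Xi_{u,w}-\Xi_{u,v}-\Xi_{v,w}|\le M(w-u)^\eta$ for $s\le u\le v\le w\le t$,
where $\eta>1$. Then the sums $\sum\Xi_{u,v}$ over the intervals $[u,v]$ of a
partition of $[s,t]$ converge as the mesh tends to $0$. The limit differs from
$\Xi_{s,t}$ by at most $C_\eta M(t-s)^\eta$.

\item \emph{Kolmogorov's criterion} \cite[Theorem 3.1]{FH14}. Let
$(Y,\mathbb{Y})$ be a process on a compact interval with
$\mathbb{Y}_{s,t}=\mathbb{Y}_{s,u}+\mathbb{Y}_{u,t}+Y_{s,u}\otimes Y_{u,t}$ and
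$\|Y_{s,t}\|_{L^q}^2+\|\mathbb{Y}_{s,t}\|_{L^q}\le C_q|t-s|$ for all
$q<\infty$. For $\gamma<1/2$, it has a modification for which $\|Y\|_\gamma$
and $\|\mathbb{Y}\|_{2\gamma}$ have moments of all orders.

\item \emph{Kingman's theorem} \cite[Theorem 3.3.2]{Arn98}. Let
$f_n\colon\Omega\to[-\infty,\infty)$ be measurable with $f_1^+\in L^1$ and
$f_{n+m}\le f_m+f_n\circ\theta^m$. Then $f_n/n$ converges almost surely to a
$\theta$-invariant function with values in $[-\infty,\infty)$.
\end{itemize}

\section{Linear rough delay equations}\label{sec:rough}

In this section, $\bX$ is a fixed delayed $\gamma$-rough path and
$\sigma(x,z)=\sigma_1x+\sigma_2z$ with $\sigma_1,\sigma_2\in L(W,L(U,W))$.
Constants $C$ may change from line to line and depend only on
$r,\alpha,\gamma,\sigma$ and the spaces $U,W$.

\subsection{The integral and the notion of solution}

We begin with the integral of \cite{Gub04,NNT08}, identifying $L(U,L(U,W))$
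with $L(U\otimes U,W)$.

\begin{lemma}\label{lem:integral}
Let $\rho\in\{0,r\}$, $h=t-s>0$, $J=[s-\rho,t-\rho]$ and
$m\in\D^\alpha_X(J,L(U,W))$. Then the limit
\begin{align*}
 \int_s^t m_{u-\rho}\,d\bX_u:=\lim\sum_{[u,v]}
 \big(m_{u-\rho}X_{u,v}+m'_{u-\rho}\XX^\rho_{u,v}\big)
\end{align*}
along partitions of $[s,t]$ exists. It differs from $m_{s-\rho}X_{s,t}$ by at
most
\begin{align*}
 C\big(\|X\|_{\gamma;[s,t]}+\|\XX^\rho\|_{2\gamma;[s,t]}\big)\,h^\gamma
 \big(h^{\gamma}\|m'\|_{\infty;J}+h^{\alpha+\gamma}\|m'\|_{\alpha;J}
 +h^{2\alpha}\|m^\#\|_{2\alpha;J}\big).
\end{align*}
\end{lemma}

\begin{proof}
Call the summand $\Xi_{u,v}$. By \eqref{eqn:chen},
\begin{align*}
 \Xi_{u,w}-\Xi_{u,v}-\Xi_{v,w}
 =-m^\#_{u-\rho,v-\rho}X_{v,w}-m'_{u-\rho,v-\rho}\XX^\rho_{v,w},
\end{align*}
so the sewing lemma applies with $\eta=2\alpha+\gamma$.
\end{proof}

\begin{definition}
Let $I_n=[(n-1)r,nr]$ and $\xi\in\D^\alpha_X(I_0,W)$. A \emph{solution} of
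\begin{align}\label{eqn:rdde}
 dy_t=\sigma(y_t,y_{t-r})\,d\bX_t\quad(t\ge0),\qquad y_t=\xi_t\quad(t\in I_0)
\end{align}
is a continuous extension $y$ of $\xi$ to $[-r,\infty)$ such that, for every
$n\ge1$, $y$ belongs to $\D^\alpha_X(I_n,W)$ with $y'_t=\sigma(y_t,y_{t-r})$ and
\begin{align}\label{eqn:integral_form}
 y_{s,t}=\int_s^t\sigma_1y_u\,d\bX_u+\int_s^t\sigma_2y_{u-r}\,d\bX_u
\end{align}
for $s<t$ in $I_n$. On $I_0$, the derivative $y'$ is understood to be $\xi'$.
\end{definition}

\subsection{Existence, uniqueness and the norm bound}

We solve the equation on $[0,r]$ in one step by means of an exponentially
weighted norm. This is Bielecki's classical trick; for its use with rough
paths, cf.\ \cite{CGZ}. Set
\begin{align}\label{eqn:A}
 A:=1+\|X\|_{\gamma;[-r,r]}+\|\XX^0\|_{2\gamma;[0,r]}+\|\XX^r\|_{2\gamma;[0,r]}.
\end{align}

\begin{theorem}\label{thm:solution}
Equation \eqref{eqn:rdde} has a unique solution. It is linear in $\xi$ and
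satisfies
\begin{align}\label{eqn:bound}
 \|y\|_{\D^\gamma_X(I_1,W)}\le\exp\big(CA^{1/\gamma}\big)\,
 \|\xi\|_{\D^\alpha_X(I_0,W)} .
\end{align}
\end{theorem}

\begin{proof}
It suffices to treat $I_1$, since the argument can then be repeated on
$I_2,I_3,\dots$. On $I_1$, the equation reads $y=G\xi+Ky$, where
\begin{align*}
 Ky:=\Big(\int_0^\cdot\sigma_1y_u\,d\bX_u,\ \sigma_1y\Big),\qquad
 G\xi:=\Big(\xi_0+\int_0^\cdot\sigma_2\xi_{u-r}\,d\bX_u,\ \sigma_2\xi_{\cdot-r}\Big).
\end{align*}
As $2\alpha>\gamma$, every controlled path $m$ on $I_0$ or $I_1$ satisfies
$\|m\|_\infty+\|m\|_\gamma\le CA\|m\|_{\D^\alpha}$. Together with Lemma
\ref{lem:integral}, this gives
\begin{align}\label{eqn:smoothing}
 \|Ky\|_{\D^\gamma}\le CA\|y\|_{\D^\alpha},\qquad
 \|G\xi\|_{\D^\gamma}\le CA\|\xi\|_{\D^\alpha}.
\end{align}
For $\tau\in(0,1]$ and $t\in I_1$, let $J_t=[t-\tau,t]\cap I_1$ and
\begin{align*}
 [y]_t&:=\|y\|_{\infty;J_t}+\tau^\gamma\|y'\|_{\infty;J_t}
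 +\tau^{\alpha+\gamma}\|y'\|_{\alpha;J_t}+\tau^{2\alpha}\|y^\#\|_{2\alpha;J_t},\\
 N(y)&:=\sup_{t\in I_1}e^{-t/\tau}[y]_t .
\end{align*}
Then $N$ is an equivalent norm on $\D^\alpha_X(I_1,W)$:
\begin{align}\label{eqn:equivalent}
 N(y)\le CA\|y\|_{\D^\alpha},\qquad
 \|y\|_{\D^\alpha}\le CA\tau^{-2}e^{r/\tau}N(y).
\end{align}
For the second inequality, use $[y]_t$ for pairs $s<t$ with $t-s\le\tau$, and
the supremum norms of $y$ and $y'$ for all other pairs.

Let $z=Ky$. We have $\tau^\alpha\|y\|_{\alpha;J_t}\le A[y]_t$ and
$z'=\sigma_1y$, while $z^\#$ is bounded by Lemma \ref{lem:integral}. Hence
\begin{align*}
 \tau^\gamma\|z'\|_{\infty;J_t}+\tau^{\alpha+\gamma}\|z'\|_{\alpha;J_t}
 +\tau^{2\alpha}\|z^\#\|_{2\alpha;J_t}\le CA\tau^\gamma[y]_t .
\end{align*}
The increments $z_{u,v}=\sigma_1y_uX_{u,v}+z^\#_{u,v}$ within $J_t$ are also
bounded by $CA\tau^\gamma[y]_t$. Since $z_0=0$ and the intervals
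$J_t,J_{t-\tau},\dots$ cover $[0,t]$,
\begin{align*}
 \|z\|_{\infty;J_t}\le CA\tau^\gamma\sum_{j\ge0}e^{t/\tau-j}N(y).
\end{align*}
Altogether, $N(Ky)\le C_0A\tau^\gamma N(y)$ for a constant $C_0\ge1$. Choose
$\tau=(2C_0A)^{-1/\gamma}$. Then $K$ has $N$-norm at most $1/2$, and the unique
solution is
\begin{align}\label{eqn:neumann}
 y=\sum_{j\ge0}K^jG\xi,\qquad\text{with}\quad N(y)\le2N(G\xi).
\end{align}
Finally, $y=G\xi+Ky$, \eqref{eqn:smoothing} and \eqref{eqn:equivalent} give
$\|y\|_{\D^\gamma}\le CA^4\tau^{-2}e^{r/\tau}\|\xi\|_{\D^\alpha}$, which implies
\eqref{eqn:bound}.
\end{proof}

\begin{remark}\label{rem:measurable}
Each term in \eqref{eqn:neumann} is an iterated limit of Riemann sums. Suppose
that $\bX$ and $\xi$ are random, and that all $\xi_u$, $\xi'_u$ and all
$\bX_{u,v}$ with $0\le u\le v\le t$ are measurable with respect to some
$\sigma$-algebra. Then so are $y_t$ and $y'_t$.
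\end{remark}

\subsection{Compactness and the semi-flow property}

\begin{corollary}\label{cor:semiflow}
Let $t\ge r$. The map $\xi\mapsto(y,y')|_{[t-r,t]}$ is bounded into
$\D^\gamma_X([t-r,t],W)$ and compact into $\D^\alpha_X([t-r,t],W)$. The solution
started at time $t$ from this segment coincides with $y$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:solution}, the map is bounded into $\D^\gamma_X(I_n,W)$ for
every $n\ge1$. Since $y'$ is continuous on $[0,\infty)$ and
$y^\#_{u,w}=y^\#_{u,v}+y^\#_{v,w}+y'_{u,v}X_{v,w}$, these bounds extend to
$I_n\cup I_{n+1}$, and so to $[t-r,t]$. The integrals are additive, so
\eqref{eqn:integral_form} holds on every compact subinterval of $[r,\infty)$.
Uniqueness now gives the last claim.

It remains to see that the embedding $\D^\gamma\subset\D^\alpha$ is compact. By
the Arzel\`a--Ascoli theorem, a bounded sequence in $\D^\gamma$ has a
subsequence along which $m$, $m'$ and therefore $m^\#$ converge uniformly. It
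is Cauchy in $\D^\alpha$ because of the inequality
$\|f\|_\alpha\le(2\|f\|_\infty)^{1-\alpha/\gamma}\|f\|_\gamma^{\alpha/\gamma}$
and its analogue for the exponents $2\alpha$ and $2\gamma$.
\end{proof}

\section{The delayed L\'evy area of Brownian motion}\label{sec:BM}

The two arguments of this section are standard, cf.\ \cite[Chapters 3 and
5]{FH14} and \cite[Section 2]{GRS22}, and are included for completeness. Let
$\gamma<1/2$, and let $B$ be a two-sided Brownian motion in $U=\R^d$ with
respect to a two-parameter filtration $(\mathcal{F}_s^t)$. Let $\mathcal{F}_t$
be the completed $\sigma$-algebra generated by all $\mathcal{F}_s^t$, $s\le t$.
Then $B_{s,t}$ is $\mathcal{F}_t$-measurable and independent of
$\mathcal{F}_s$. For $s\le t$, we use It\=o integrals to define
\begin{gather*}
 \BB^\rho_{s,t}:=\int_s^tB_{s-\rho,u-\rho}\otimes dB_u,\\
 \BI_{s,t}:=\big(B_{s,t},\BB^0_{s,t},\BB^r_{s,t}\big),\qquad
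 \BS_{s,t}:=\big(B_{s,t},\BB^0_{s,t}+\tfrac12(t-s)\mathrm{Id},\BB^r_{s,t}\big).
\end{gather*}

\begin{proposition}\label{prop:lift}
After modification, $\BI$ and $\BS$ are delayed $\gamma$-rough paths, and the
quantity $A$ in \eqref{eqn:A} has moments of all orders.
\end{proposition}

\begin{proof}
Additivity of the It\=o integral gives \eqref{eqn:chen}, and the
Burkholder--Davis--Gundy inequality gives
$\|\BB^\rho_{s,t}\|_{L^q}\le C_q(t-s)$. On every compact interval, Kolmogorov's
criterion therefore applies to
\begin{align*}
 Y_t=(B_t,B_{t-r}),\qquad
 \mathbb{Y}_{s,t}=\begin{pmatrix}
 \BB^0_{s,t}&B_{s,t}\otimes B_{s-r,t-r}-(\BB^r_{s,t})^{\top}\\
 \BB^r_{s,t}&\BB^0_{s-r,t-r}\end{pmatrix}.
\end{align*}
The continuous modifications on different intervals agree almost surely. The
additional term in $\BS$ is smooth and additive.
\end{proof}

\begin{proposition}\label{prop:consistent}
Let $\xi\in\D^\alpha_B(I_0,W)$ almost surely, with all $\xi_u$, $\xi'_u$
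measurable with respect to $\mathcal{F}_0$. Then the solution of
\eqref{eqn:rdde} driven by $\BI$ (resp.\ $\BS$) is almost surely the It\=o
(resp.\ Stratonovich) solution of \eqref{eqn:intro}.
\end{proposition}

\begin{proof}
Fix $n\ge1$. By Remark \ref{rem:measurable}, the processes
$m_u=\sigma(y_u,y_{u-r})$, $\zeta^0_u=\sigma_1y'_u$ and
$\zeta^r_u=\sigma_2y'_{u-r}$ are adapted, and they are continuous on $I_n$. All
sums below run over partitions of a subinterval of $I_n$ with mesh tending
to $0$.

Suppose that $R_{u,v}$ is $\mathcal{F}_v$-measurable with
$\E[R_{u,v}\,|\,\mathcal{F}_u]=0$ and $\E|R_{u,v}|^2\le C(v-u)^2$. Then
\begin{align}\label{eqn:orthogonal}
 \sum\zeta^\rho_uR_{u,v}\to0\quad\text{in probability.}
\end{align}
Indeed, replacing $\zeta^\rho_u$ by
$\zeta^\rho_u\mathbf{1}_{\{|\zeta^\rho_u|\le M\}}$ changes nothing on
$\{\|\zeta^\rho\|_\infty\le M\}$. The summands then become orthogonal in $L^2$,
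and the second moment of the sum is of the order of the mesh.

With $R=\BB^\rho$, we see that for $\BI$ the right-hand side of
\eqref{eqn:integral_form} is the It\=o integral $\int m\,dB$. For $\BS$, it
contains the further term $\frac12\int\zeta^0_u(\mathrm{Id})\,du$. This term is
the Stratonovich correction $\frac12\lim\sum m_{u,v}B_{u,v}$, because
\begin{align*}
 m_{u,v}B_{u,v}=\zeta^0_u(B_{u,v}\otimes B_{u,v})
 +\zeta^r_u(B_{u-r,v-r}\otimes B_{u,v})+O\big((v-u)^{2\alpha+\gamma}\big)
\end{align*}
and \eqref{eqn:orthogonal} applies to $B_{u,v}\otimes B_{u,v}-(v-u)\mathrm{Id}$
and to $B_{u-r,v-r}\otimes B_{u,v}$. So $y$ solves the respective classical
equation. Given $y$ on $I_{n-1}$, the It\=o form of either equation on $I_n$ is
a linear equation without delay with a continuous adapted inhomogeneity. Its
solution is therefore unique.
\end{proof}

\section{The Random Dynamical System generated by the equation}\label{sec:RDS}

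\subsection{Cocycles of delayed rough paths}

\begin{definition}
A \emph{delayed $\gamma$-rough path cocycle} over a metric dynamical system
$(\Omega,\mathcal{F},\P,(\theta_t)_{t\in\R})$ is a stochastic process $\bX$
whose sample paths are delayed $\gamma$-rough paths and which satisfies
$\bX_{s+u,t+u}(\omega)=\bX_{s,t}(\theta_u\omega)$ for all $s,t,u$ and $\omega$.
\end{definition}

As in \cite{BRS17,GRS22}, we realize the Brownian lifts on a path space. No
topology on this space is required.

\begin{theorem}\label{thm:BM_cocycle}
For $\gamma<1/2$, each of $\BI$ and $\BS$ has the law of a delayed
$\gamma$-rough path cocycle over a system in which every $\theta_u$, $u\neq0$,
is ergodic.
\end{theorem}

\begin{proof}
Let $\Omega$ be the set of all delayed $\gamma$-rough paths with $X_0=0$, with
the $\sigma$-algebra generated by the evaluations $\omega\mapsto\omega_{s,t}$.
Let $\P$ be the law of the lift, and set $\bX(\omega)=\omega$ and
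$(\theta_u\omega)_{s,t}=\omega_{s+u,t+u}$. The last expression is continuous in
$u$ and measurable in $\omega$, hence jointly measurable. The shift $\theta_u$
preserves $\P$, since it turns the lift of $B$ into the lift of the Brownian
motion $B_{u,u+\cdot}$.

Suppose that events $S$ and $S'$ involve only evaluations at times in $[-T,T]$.
Up to null sets, they are then determined by the increments of $B$ on
$[-T-r,T]$, so $S$ and $\theta_u^{-1}S'$ are independent for $|u|>2T+r$. Such
events form a generating algebra. Hence
$\P(S\cap\theta_u^{-1}S')\to\P(S)\P(S')$ as $|u|\to\infty$ for all events $S$,
$S'$, and ergodicity follows.
\end{proof}

\subsection{The field of Banach spaces and the solution cocycle}

The following notions were introduced in \cite{GRS22}.

\begin{definition}\label{def:field}
A \emph{measurable field of Banach spaces} is a family
$\{E_\omega\}_{\omega\in\Omega}$ of Banach spaces together with a linear space
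$\Delta\subset\prod_\omega E_\omega$ such that $\omega\mapsto\|g(\omega)\|$ is
measurable for all $g\in\Delta$, and such that for some countable
$\Delta_0\subset\Delta$, the set $\{g(\omega):g\in\Delta_0\}$ is dense in
$E_\omega$ for every $\omega$.

A \emph{compact linear cocycle} over $(\Omega,\mathcal{F},\P,\theta)$ is given
by compact linear maps $\varphi_\omega\colon E_\omega\to E_{\theta\omega}$. We
write $\varphi^n_\omega=\varphi_{\theta^{n-1}\omega}\cdots\varphi_\omega$. The
cocycle \emph{acts on} the field if
$\omega\mapsto\|\varphi^n_\omega g(\omega)\|$ is measurable for all $n$ and all
$g\in\Delta$.
\end{definition}

To find $\Delta_0$, we glue the local expansions of a controlled path with a
partition of unity. A related piecewise linear approximation, for branched
rough paths, can be found in \cite{GRST22}. For $N\in\N$, put $h=r/N$ and
$t_i=-r+ih$, $0\le i\le N$. Let $w_i$ be the piecewise linear functions on this
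grid with $w_i(t_j)=\delta_{ij}$. Given $(a_i,b_i)\in W\times L(U,W)$, define
\begin{align}\label{eqn:psi}
 \psi_t:=\sum_iw_i(t)\,(a_i+b_iX_{t_i,t}),\qquad\psi'_t:=\sum_iw_i(t)\,b_i .
\end{align}

\begin{lemma}\label{lem:dense}
The paths \eqref{eqn:psi} lie in $\D^\gamma_X(I_0,W)$ and are dense in
$\D^{\alpha,\beta}_X(I_0,W)$. They remain dense if the $(a_i,b_i)$ are
restricted to a countable dense set.
\end{lemma}

\begin{proof}
From the definition,
\begin{align*}
 \psi^\#_{s,t}=\sum_i\big(w_i(t)-w_i(s)\big)(a_i+b_iX_{t_i,t}).
\end{align*}
Hence $\psi\in\D^\gamma$. For fixed $N$, the path $\psi$ depends linearly, and
thus continuously, on its coefficients. So it suffices to approximate a given
$\xi\in\D^\beta$ using arbitrary coefficients. In what follows, $\lesssim$
hides constants which do not depend on $N$, $s$ and $t$. By
\eqref{eqn:reverse}, $|\xi^\#_{s,t}|\lesssim|t-s|^{2\beta}$ for either order of
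$s$ and $t$.

Take $(a_i,b_i)=(\xi_{t_i},\xi'_{t_i})$ and let $z=\psi-\xi$. Then
$a_i+b_iX_{t_i,t}=\xi_t-\xi^\#_{t_i,t}$ and $b_i=\xi'_t-\xi'_{t_i,t}$. As
$\sum_iw_i=1$, we get $\|z\|_\infty\lesssim h^{2\beta}$,
$\|z'\|_\infty\lesssim h^\beta$ and
\begin{align*}
 \psi^\#_{s,t}=-\sum_i\big(w_i(t)-w_i(s)\big)\xi^\#_{t_i,t},\qquad
 \psi'_{s,t}=-\sum_i\big(w_i(t)-w_i(s)\big)\xi'_{t_i,t}.
\end{align*}
If $0<t-s\le h$, at most four indices contribute to these sums, and they
satisfy $|t_i-t|\le2h$ and $|w_i(t)-w_i(s)|\le(t-s)/h$. Using this for
$t-s\le h$ and the uniform bounds for $t-s>h$, we obtain
\begin{align*}
 |z'_{s,t}|\lesssim\min(h,t-s)^\beta,\qquad
 |z^\#_{s,t}|\lesssim\min(h,t-s)^\beta(t-s)^\beta .
\end{align*}
Therefore $\|z\|_{\D^\alpha}\lesssim h^{\beta-\alpha}$, which tends to $0$.
\end{proof}

Now let $\bX$ be a delayed $\gamma$-rough path cocycle and
$E_\omega:=\D^{\alpha,\beta}_{X(\omega)}(I_0,W)$. Let $\Delta$ consist of
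\emph{all} $g\in\prod_\omega E_\omega$ for which
$\omega\mapsto(g_u(\omega),g'_u(\omega))$ is measurable for each $u\in I_0$.
This includes the sections used in \cite{GRS22}. For $t\ge r$ and
$\xi\in E_\omega$, let $y$ be the solution driven by $\bX(\omega)$ and set
\begin{align*}
 \Phi_t(\omega)\xi:=(y_{t+u},y'_{t+u})_{u\in I_0}.
\end{align*}

\begin{theorem}\label{thm:RDS}
The pair $(\{E_\omega\},\Delta)$ is a measurable field of Banach spaces. For
$s,t\ge r$, the map $\Phi_t(\omega)\colon E_\omega\to E_{\theta_t\omega}$ is
compact and linear, its norm is measurable, and
\begin{align}\label{eqn:cocycle}
 \Phi_{t+s}(\omega)=\Phi_t(\theta_s\omega)\,\Phi_s(\omega).
\end{align}
Moreover, $\varphi^n_\omega:=\Phi_{nr}(\omega)$ is a compact linear cocycle over
$\theta_r$ which acts on the field.
\end{theorem}

\begin{proof}
H\"older seminorms can be computed along rational times, so $\|g\|$ is
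measurable for $g\in\Delta$. Lemma \ref{lem:dense} provides $\Delta_0$.

Translation by $t$ turns $\bX(\omega)$ into $\bX(\theta_t\omega)$. It maps
$\D^\gamma_{X(\omega)}([t-r,t],W)$ onto
$\D^\gamma_{X(\theta_t\omega)}(I_0,W)\subset E_{\theta_t\omega}$ and preserves
all norms and integrals. Compactness and \eqref{eqn:cocycle} thus follow from
Corollary \ref{cor:semiflow}. For $g\in\Delta$, the path
$\Phi_t(\omega)g(\omega)$ has measurable evaluations by Remark
\ref{rem:measurable}, and hence a measurable norm. Finally,
$\|\Phi_t\|=\sup_{g\in\Delta_0}\|\Phi_tg\|\mathbf{1}_{\{\|g\|\le1\}}$.
\end{proof}

\section{The Multiplicative Ergodic Theorem on a measurable field of Banach
spaces}\label{sec:MET}

We write $\langle\cdots\rangle$ for the linear span and $d$ for the distance
from a point to a set. Volumes are measured as in \cite{GTQ15}.

\begin{definition}
For vectors $y_1,\dots,y_k$ in a normed space and a bounded linear map $T$, set
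\begin{align*}
 \Vol(y_1,\dots,y_k):=\prod_{i=1}^kd\big(y_i,\langle y_1,\dots,y_{i-1}\rangle\big),
 \qquad D_k(T):=\sup_{\|x_i\|\le1}\Vol(Tx_1,\dots,Tx_k).
\end{align*}
For $k=0$, both quantities are $1$.
\end{definition}

Clearly $D_1(T)=\|T\|$ and $D_{k+1}(T)\le D_k(T)\|T\|$. The next lemma contains
all the geometry we need. Versions of (i)--(iv) are familiar from
\cite{GTQ15,Blu16,GRS22}.

\begin{lemma}\label{lem:volume}
Let $S$ and $T$ be bounded linear maps.
\begin{itemize}
\item[(i)] Multiplying one $y_i$ by $c$ multiplies $\Vol$ by $|c|$. Adding to
$y_i$ an element of $\langle y_1,\dots,y_{i-1}\rangle$ does not change $\Vol$.
Exchanging $y_i$ and $y_{i+1}$ changes it by a factor of at most $2$.
\item[(ii)] $D_k(ST)\le D_k(S)D_k(T)$.
\item[(iii)] If $\|x_i\|\le1$ and $c_i\in\R$, then
\begin{align*}
 \max_i|c_i|\,\Vol(Tx_1,\dots,Tx_k)\le2^{k-1}D_{k-1}(T)\,
 \Big\|T\sum_ic_ix_i\Big\|.
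\end{align*}
\item[(iv)] If $k\ge0$, $\|e_i\|\le1$ and
$\delta=\sup_{\|x\|\le1}d(Tx,\langle Te_1,\dots,Te_k\rangle)$, then
\begin{align*}
 \Vol(Te_1,\dots,Te_k)\,\delta\le D_{k+1}(T)\le(k+1)2^kD_k(T)\,\delta .
\end{align*}
\item[(v)] If $T$ is compact, then $D_k(T)^{1/k}\to0$ as $k\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Only the exchange needs an argument, and it affects only two factors. Let
$q$ be the distance to $\langle y_1,\dots,y_{i-1}\rangle$, which is a seminorm.
Put $x=y_i$, $y=y_{i+1}$ and $a=\inf_sq(y-sx)$. For every $t\in\R$, we have
$a\le q(y)$ and $a|t|\le q(x-ty)$, so
\begin{align*}
 a\,q(x)\le a\,q(x-ty)+a|t|\,q(y)\le2\,q(y)\,q(x-ty).
\end{align*}
Now take the infimum over $t$.

(ii) It suffices to show $\Vol(Sy_1,\dots,Sy_k)\le D_k(S)\Vol(y_1,\dots,y_k)$.
Subtract from each $y_i$ a nearest point of $\langle y_1,\dots,y_{i-1}\rangle$.
This changes neither side, and afterwards
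$\Vol(y_1,\dots,y_k)=\prod_i\|y_i\|$. The claim follows by homogeneity.

(iii) Let $|c_j|$ be maximal, and move $Tx_j$ to the last position at the cost
of a factor $2^{k-1}$. The first $k-1$ factors have a product of at most
$D_{k-1}(T)$. The last factor, multiplied by $|c_j|$, is at most
$\|T\sum_ic_ix_i\|$.

(iv) The first inequality holds by definition. For the second, take
$x_1,\dots,x_{k+1}$ in the unit ball and choose
$z_i\in\langle Te_1,\dots,Te_k\rangle$ with $\|Tx_i-z_i\|\le\delta$. The $z_i$
are linearly dependent, say $\sum_ic_iz_i=0$ with $\max_i|c_i|=1$. Then
$\|T\sum_ic_ix_i\|\le(k+1)\delta$, and (iii) applies.

(v) Cover the image of the unit ball by $N$ sets of diameter at most
$\varepsilon<1$. In any sequence $Tx_1,\dots,Tx_k$ from this image, all but at
most $N$ terms are within $\varepsilon$ of an earlier term. Hence
$D_k(T)\le(1+\|T\|)^N\varepsilon^{k-N}$.
\end{proof}

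The second lemma produces one vector which is large for a whole sequence of
seminorms. Sharper bounds follow from the plank theorem, cf.\ \cite{MV09}.

\begin{lemma}\label{lem:generic}
Let $q_1,q_2,\dots$ be seminorms on a Banach space with
$\|q_n\|:=\sup_{\|x\|\le1}q_n(x)<\infty$. Then there is a vector $e$ with
$\|e\|\le1$ and $q_n(e)\ge\|q_n\|/(16n^4)$ for all $n$.
\end{lemma}

\begin{proof}
Choose $x_n$ in the unit ball with $q_n(x_n)\ge\|q_n\|/2$. Let $t_n$ be
independent and uniformly distributed on $[0,1]$, and put
$e=\sum_nt_nx_n/(2n^2)$. Since $\sum_n1/(2n^2)<1$, we have $\|e\|\le1$. Fix $n$
and all $t_j$ with $j\ne n$. If two values $t,t'$ of $t_n$ both violate the
$n$-th inequality, then $|t-t'|\,q_n(x_n)/(2n^2)<\|q_n\|/(8n^4)$ by the
triangle inequality, so $|t-t'|<1/(2n^2)$. The $n$-th inequality therefore
fails with probability at most $1/(2n^2)$, and these probabilities sum to less
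than $1$.
\end{proof}

For a sequence $a_n\ge0$, we call $\limsup_n\frac1n\log a_n$ its \emph{upper
rate}, and we speak of its \emph{rate} if the limit exists in
$[-\infty,\infty)$. The upper rate of a finite sum is the largest upper rate of
its terms. If the upper rate of $a_n$ is negative, the tails
$\sum_{j\ge n}a_j$ have the same upper rate.

The following deterministic statement is the core of the article.

\begin{proposition}\label{prop:pathwise}
Let $T_n\colon V_n\to V_{n+1}$, $n\ge0$, be bounded linear maps between Banach
spaces and let $T^n=T_{n-1}\cdots T_0$. Assume that $\|T_n\|$ has upper rate at
most $0$ and that $D_k(T^n)$ has a rate $\Lambda_k$ for every $k$. Set
$\lambda_k=\Lambda_k-\Lambda_{k-1}$, with $\lambda_k=-\infty$ if
$\Lambda_k=-\infty$. Then $\lambda_1\ge\lambda_2\ge\cdots$. Whenever
$\lambda_m>\lambda_{m+1}$, the subspace
\begin{align*}
 F:=\{x\in V_0:\ \|T^nx\|\text{ has upper rate at most }\lambda_{m+1}\}
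\end{align*}
has the following properties.
\begin{itemize}
\item[(i)] $F$ is closed and has codimension $m$.
\item[(ii)] If $x\notin F$, then $\liminf_n\frac1n\log\|T^nx\|\ge\lambda_m$.
\item[(iii)] If $h_1,\dots,h_m$ is a basis of a complement of $F$, then
$\Vol(T^nh_1,\dots,T^nh_m)$ has rate $\Lambda_m$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a flag of maximal growth.} Note that $\Lambda_k=-\infty$ implies
$\Lambda_{k+1}=-\infty$. As long as $\Lambda_k>-\infty$, we construct vectors
$e_1,\dots,e_k$ in the unit ball of $V_0$ such that
\begin{align}\label{eqn:flag}
 \Vol(T^ne_1,\dots,T^ne_k)\quad\text{has rate }\Lambda_k .
\end{align}
For $k=0$ there is nothing to do. Given $e_1,\dots,e_k$, consider the seminorms
\begin{align*}
 q^k_n(x):=d\big(T^nx,\langle T^ne_1,\dots,T^ne_k\rangle\big).
\end{align*}
By \eqref{eqn:flag} and Lemma \ref{lem:volume}(iv), $\|q^k_n\|$ has rate
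$\lambda_{k+1}$, also when $\lambda_{k+1}=-\infty$. If $\lambda_{k+1}$ is
finite, Lemma \ref{lem:generic} yields a vector $e_{k+1}$ for which
$q^k_n(e_{k+1})$ has rate $\lambda_{k+1}$. This gives \eqref{eqn:flag} for
$k+1$. Since $q^k_n\le q^{k-1}_n$, we also see that
$\lambda_{k+1}\le\lambda_k$.

\emph{Step 2: back substitution.} Let $\chi_k(x)$ be the upper rate of
$q^k_n(x)$. We claim that for $k\ge1$ with $\lambda_k$ finite,
\begin{align}\label{eqn:back}
 \chi_k(x)<\lambda_k\quad\Longrightarrow\quad
 \chi_{k-1}(x-ce_k)\le\chi_k(x)\ \text{ for some }c\in\R .
\end{align}
Write $q_n=q^{k-1}_n$ and note that $q_{n+1}\le\|T_n\|\,q_n$. Distances to
finite-dimensional subspaces are attained, so there are $c_n\in\R$ with
$q_n(x-c_ne_k)=q^k_n(x)$. Then
\begin{align*}
 |c_{n+1}-c_n|\,q_{n+1}(e_k)
 &\le q_{n+1}(x-c_{n+1}e_k)+q_{n+1}(x-c_ne_k)\\
 &\le q^k_{n+1}(x)+\|T_n\|\,q^k_n(x).
\end{align*}
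Since $q_n(e_k)$ has rate $\lambda_k$, the upper rate of $|c_{n+1}-c_n|$ is at
most $\chi_k(x)-\lambda_k<0$. Thus $c_n$ converges to some $c$, and $|c-c_n|$
has upper rate at most $\chi_k(x)-\lambda_k$ as well. Now \eqref{eqn:back}
follows from
\begin{align*}
 q_n(x-ce_k)\le q^k_n(x)+|c-c_n|\,q_n(e_k).
\end{align*}

\emph{Step 3: proof of} (i) \emph{and} (ii). Let
$H=\langle e_1,\dots,e_m\rangle$. By Step 1, every $x\in V_0$ satisfies
$\chi_m(x)\le\lambda_{m+1}<\lambda_m\le\dots\le\lambda_1$. Applying
\eqref{eqn:back} for $k=m,m-1,\dots,1$, we find $h\in H$ with
$\chi_0(x-h)\le\lambda_{m+1}$, that is, $x-h\in F$. On the other hand, Lemma
\ref{lem:volume}(iii) gives
\begin{align}\label{eqn:lower}
 \Big\|T^n\sum_{i=1}^mc_ie_i\Big\|\ge\kappa_n\max_i|c_i|,\qquad
 \kappa_n:=\frac{\Vol(T^ne_1,\dots,T^ne_m)}{2^{m-1}D_{m-1}(T^n)},
\end{align}
and $\kappa_n$ has rate $\lambda_m$. Hence $\dim H=m$ and $V_0=H\oplus F$. If
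$x\notin F$, then $h\neq0$, and $\|T^nx\|\ge\|T^nh\|-\|T^n(x-h)\|$ proves (ii).

To see that $F$ is closed, fix $b\in(\lambda_{m+1},\lambda_m)$. By (ii), $F$ is
exactly the set on which $\sup_{n\ge0}e^{-nb}\|T^nx\|$ is finite. This
expression dominates $\|x\|$ and is a complete norm on $F$. With this norm,
addition $H\times F\to V_0$ is a continuous bijection of Banach spaces. It is
therefore an isomorphism, and $F$ is closed in $V_0$.

\emph{Step 4: proof of} (iii). The given complement has a basis
$g_1,\dots,g_m$ with $g_i-e_i\in F$. For large $n$, we have
$\sum_i\|T^n(g_i-e_i)\|\le\kappa_n/2$. By \eqref{eqn:lower}, the norms of
$T^n\sum_ic_ig_i$ and $T^n\sum_ic_ie_i$ then differ by a factor of at most $2$,
for all $c\in\R^m$. So the volumes of $(T^ng_i)$ and $(T^ne_i)$ differ by a
factor of at most $2^m$. Finally, $(h_i)$ is obtained from $(g_i)$ by finitely
many invertible operations of the kinds in Lemma \ref{lem:volume}(i). These
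operations do not depend on $n$ and hence do not affect the rate.
\end{proof}

We can now prove the MET of \cite[Theorem 4.17]{GRS22}. For use in Section
\ref{sec:spectrum}, we do not assume ergodicity.

\begin{theorem}\label{thm:MET}
Let $\varphi$ be a compact linear cocycle over $(\Omega,\mathcal{F},\P,\theta)$
which acts on a measurable field of Banach spaces $\{E_\omega\}$, and assume
that $\log^+\|\varphi_\omega\|\in L^1(\Omega)$. For
$\lambda\in[-\infty,\infty)$, let $F_\lambda(\omega)$ be the space of all
$x\in E_\omega$ for which $\|\varphi^n_\omega x\|$ has upper rate at most
$\lambda$. Then the following holds on a $\theta$-invariant set of full
measure.
\begin{itemize}
\item[(i)] The limits
$\Lambda_k=\lim_n\frac1n\log D_k(\varphi^n_\omega)\in[-\infty,\infty)$ exist and
are $\theta$-invariant. They are constant if $\theta$ is ergodic.
\item[(ii)] The numbers $\lambda_k$, defined as in Proposition
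\ref{prop:pathwise}, are non-increasing and tend to $-\infty$. In particular,
if $\mu_1>\mu_2>\cdots$ are their distinct values, every finite $\mu_j$ has a
finite multiplicity $m_j$.
\item[(iii)] If $\lambda_i>\lambda_{i+1}$, then
$x\in F_{\lambda_i}(\omega)\setminus F_{\lambda_{i+1}}(\omega)$ if and only if
$\lim_n\frac1n\log\|\varphi^n_\omega x\|=\lambda_i$.
\item[(iv)] $F_{\mu_j}(\omega)$ is closed and has codimension
$m_1+\dots+m_{j-1}$.
\item[(v)] If $h_1,\dots,h_k$ is a basis of a complement of
$F_{\mu_j}(\omega)$, then
\begin{align*}
 \lim_{n\to\infty}\frac1n\log\Vol(\varphi^n_\omega h_1,\dots,\varphi^n_\omega h_k)
 =\sum_{i<j}m_i\mu_i .
\end{align*}
\end{itemize}
\end{theorem}

The sequence $(\mu_j)$ is the \emph{Lyapunov spectrum}, and the spaces
$F_{\mu_j}(\omega)$ form the \emph{Oseledets filtration}.

\begin{proof}
The only measurability we need is that of $D_k(\varphi^n_\omega)$, which we
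check as in \cite{GRS22}. Near a linearly independent tuple, the infima in the
definition of $\Vol$ can be restricted to a bounded set of coefficients, so
$\Vol$ is continuous there. At all other tuples it vanishes. The supremum
defining $D_k$ may therefore be taken over a dense subset of the unit ball:
\begin{align*}
 D_k(\varphi^n_\omega)=\sup_{g_1,\dots,g_k\in\Delta_0}\ \prod_{i=1}^k
 \mathbf{1}_{\{\|g_i(\omega)\|\le1\}}\inf_{c\in\Q^{i-1}}
 \Big\|\varphi^n_\omega\Big(g_i-\sum_{j<i}c_jg_j\Big)(\omega)\Big\| .
\end{align*}
This is measurable because $\Delta$ is a linear space. Lemma
\ref{lem:volume}(ii) and Kingman's theorem now give (i).

By the integrability assumption and the Borel--Cantelli lemma,
$\|\varphi_{\theta^n\omega}\|$ has upper rate at most $0$ almost surely. So
Proposition \ref{prop:pathwise} applies to $T_n=\varphi_{\theta^n\omega}$. It
shows that $(\lambda_k)$ is non-increasing. With $m=i$ it gives (iii), and with
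$m=m_1+\dots+m_{j-1}$ it gives (iv) and (v) for $j\ge2$. For $j=1$, we have
$F_{\mu_1}(\omega)=E_\omega$ since $D_1$ is the operator norm.

It remains to show that $\lambda_k\to-\infty$. Fix $M\in\N$ and let
$f_k(\omega)=\max\{-M,\frac1k\log D_k(\varphi_\omega)\}$. Then
$-M\le f_k\le\log^+\|\varphi_\omega\|$, and $f_k\to-M$ pointwise by Lemma
\ref{lem:volume}(v). Let $\mathcal{I}$ be the $\sigma$-algebra of invariant
events. By Lemma \ref{lem:volume}(ii), Birkhoff's theorem and dominated
convergence,
\begin{align*}
 \lambda_k\le\frac{\Lambda_k}{k}\le\E[f_k\,|\,\mathcal{I}]\longrightarrow-M
 \qquad\text{almost surely.}
\end{align*}
As $M$ was arbitrary, (ii) follows. To obtain an invariant set, intersect the
translates under all $\theta^n$, $n\in\Z$, of the set of full measure found so
far.
\end{proof}

\section{The Lyapunov spectrum of linear delay equations}\label{sec:spectrum}

We now prove \cite[Theorem 5.1 and Corollary 5.2]{GRS22}. The exponents
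$\alpha,\beta,\gamma$ are those fixed in the preliminaries.

\begin{theorem}\label{thm:main}
Let $\bX$ be a delayed $\gamma$-rough path cocycle over an ergodic metric
dynamical system $(\Omega,\mathcal{F},\P,(\theta_t)_{t\in\R})$ such that
\begin{align}\label{eqn:moment}
 \|X\|_{\gamma;[0,r]}+\|\XX^0\|_{2\gamma;[0,r]}+\|\XX^r\|_{2\gamma;[0,r]}
 \in L^{1/\gamma}(\Omega).
\end{align}
Let $\sigma\in L(W^2,L(U,W))$ and
$E_\omega=\D^{\alpha,\beta}_{X(\omega)}([-r,0],W)$.
\begin{itemize}
\item[(i)] For every $\omega$ and every $\xi\in E_\omega$, equation
\eqref{eqn:rdde} has a unique solution $y$. For all $n\ge0$, the segment
$\varphi^n_\omega\xi=(y_{nr+u},y'_{nr+u})_{u\in[-r,0]}$ belongs to
$E_{\theta_{nr}\omega}$.
\item[(ii)] The spaces $E_\omega$ form a measurable field of Banach spaces, and
$\varphi$ is a compact linear cocycle over $(\Omega,\mathcal{F},\P,\theta_r)$
which acts on it. All conclusions of Theorem \ref{thm:MET} hold, and the
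numbers $\Lambda_k$, $\lambda_k$, $\mu_j$ and $m_j$ are deterministic.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) and the first sentence of (ii) are contained in Theorems
\ref{thm:solution} and \ref{thm:RDS}. The seminorms $\|X\|_{\gamma;[-r,0]}$ and
$\|X\|_{\gamma;[0,r]}$ have the same law, so $A^{1/\gamma}$ is integrable by
\eqref{eqn:moment}. By \eqref{eqn:bound},
$\log^+\|\varphi_\omega\|\le CA^{1/\gamma}$. Hence Theorem \ref{thm:MET} applies
with $\theta=\theta_r$.

The map $\theta_r$ need not be ergodic, so we still have to show that
$\Lambda_k$ is constant. Let $s\in[r,2r]$. By \eqref{eqn:cocycle},
$\varphi^{n+3}_\omega=\Phi_{3r-s}(\theta_{nr+s}\omega)\,
\varphi^n_{\theta_s\omega}\,\Phi_s(\omega)$, and therefore
\begin{align*}
 \log D_k(\varphi^{n+3}_\omega)\le k\log^+\|\Phi_{3r-s}(\theta_{nr+s}\omega)\|
 +\log D_k(\varphi^n_{\theta_s\omega})+k\log^+\|\Phi_s(\omega)\| .
\end{align*}
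The law of the first term on the right does not depend on $n$. After division
by $n$, this term tends to $0$ in probability, hence almost surely along a
subsequence. Thus $\Lambda_k\le\Lambda_k\circ\theta_s$ almost surely. Both
sides have the same law, so they are almost surely equal. By
$\theta_r$-invariance, this extends to every $s\in\R$.

Put $f=\arctan\Lambda_k$, with $f=0$ where $\Lambda_k$ is undefined. The
function $\limsup_n\frac1n\int_0^nf(\theta_s\omega)\,ds$ is invariant under
every $\theta_t$, and by Fubini's theorem it equals $f$ almost surely. Since
the flow is ergodic, $f$ is almost surely constant.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\gamma<1/2$. Then Theorem \ref{thm:main} applies to $\BI$ and to $\BS$,
and in both cases $\theta_r$ is ergodic. If the initial condition is
$\mathcal{F}_0$-measurable, the solution coincides almost surely with the
It\=o, respectively Stratonovich, solution of \eqref{eqn:intro}.
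\end{corollary}

\begin{proof}
The ergodic cocycle is provided by Theorem \ref{thm:BM_cocycle} and the moment
bound by Proposition \ref{prop:lift}. The last assertion is Proposition
\ref{prop:consistent}.
\end{proof}

We end by comparing our statements with those of \cite{GRS22}.

\begin{remark}
\begin{enumerate}
\item In \cite{GRS22}, the random variable in \eqref{eqn:moment} is assumed to
lie in the smaller space $L^{1/(\gamma-\beta)}$. It is also assumed there that
\begin{align*}
 \beta-\alpha>\frac{(1-\alpha)(1-\beta-\gamma+\kappa)}{(1-\beta)(1-2\alpha+\kappa)}
\end{align*}
for some $\kappa\in(0,\gamma)$. Because of Lemma \ref{lem:dense}, we do not
need this condition.

\item In \cite[Theorem 5.1]{GRS22}, the discrete system
$(\Omega,\mathcal{F},\P,\theta_r)$ is described as ergodic. This is true for
Brownian motion, but it does not follow from ergodicity of the flow: consider
the rotation flow on $\R/r\Z$ with $\bX=0$. The proof of Theorem
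\ref{thm:main} shows that the spectrum is deterministic nevertheless.

\item In \cite[Theorem 4.17(v)]{GRS22}, the sum is printed with the range
$i\le j$. The range $i<j$ is the one which matches the codimension in (iv) and
the proof given there.
\end{enumerate}
\end{remark}

\end{document}
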